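# Scalar Quantizers Are Nearly Optimal at Every SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the average-power-limited Gaussian channel with a receiver that may apply any linear analog processing to the entire received block, but may make only $L$ one-bit comparisons per channel use. We show that the capacity lost to quantization is of order $\log(1+\mathrm{SNR}/L^2)$, within universal constants, for all $\mathrm{SNR}\ge1$ and $L\geq 1$. At low SNR, the loss with one comparison per channel use is $\mathrm{SNR}^{5/3}$, up to a logarithmic factor. Scalar quantizers attain both orders. If past decisions are fed back to the thresholds, then the loss at fixed SNR is $2^{-2L+o(L)}$. No finite $L$ achieves the unquantized capacity, even if every comparison is chosen adaptively.

## I. Introduction

We study how closely the capacity of the Gaussian channel can be approached by a receiver whose analog-to-digital converter consists of linear circuits and comparators.

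At low signal-to-noise ratio (SNR), keeping only the sign of each channel output costs about 2 dB [1]. Koch and Lapidoth [2] discovered that an asymmetric threshold removes this cost as the SNR tends to zero. They later showed that this requires flash signaling and results in poor spectral efficiency [3].

Their quantizer looks at one channel output at a time, and one may hope to do better by using the comparators differently. Oversampling helps both without noise [4], [5] and at low SNR [6]. More generally, one can form arbitrary linear combinations of the outputs before comparing them with thresholds [7]. Khalili, Shirani, Erkip, and Eldar [8] introduced receivers that do so over long blocks, as well as receivers with adaptive thresholds. They determined the capacities at infinite SNR.

Much less is known at finite SNR. With $L$ comparisons per channel use, the rate exceeds neither $L$ bits nor the unquantized capacity. For fixed thresholds it is also limited by the number of quantization cells [8]. A sharper bound is available when the thresholds are zero and each channel use is processed separately [9]. To our knowledge, it was open whether a large but finite $L$, together with long blocks and a code matched to the quantizer, achieves the unquantized capacity exactly. A quantizer with no structural constraint does achieve it, because it can decode first and then output the message.

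We show that comparators never achieve it, and we determine the order of the loss. Our converse holds for every linear front end, every code, and every blocklength. It is matched, up to a constant at fixed SNR and a logarithmic factor at low SNR, by an ordinary scalar quantizer that is used on a suitable fraction of the channel outputs.

Section II introduces the model and states the main result. Section III proves the converse, and Section IV gives the matching scheme. Section V treats quantizers with feedback. Section VI summarizes the results and lists what remains open.

## II. Channel Model and Capacity

An encoder maps a uniformly distributed message to a codeword $X\in\mathbb R^n$ satisfying $\|X\|^2\le nP$. The unquantized output is
$$Y=X+Z,$$
where $Z$ is a standard Gaussian vector independent of $X$. Thus $P$ is the SNR. The capacity without quantization, in nats, is $C_{\rm G}(P)=\frac12\log(1+P)$.

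Let $L\ge1$ be a real number. The quantizer makes $m\le Ln$ comparisons
$$B_j=\begin{cases}1,&\langle a_j,Y\rangle\ge\Upsilon_j,\\-1,&\text{otherwise},\end{cases}\qquad j=1,\dots,m.$$
The nonzero vectors $a_j\in\mathbb R^n$ and the thresholds $\Upsilon_j\in\mathbb R$ are arbitrary and may depend on the code. The decoder observes only $B=(B_1,\dots,B_m)$. The threshold quantizer of [2] is the case where $L=1$ and the $a_j$ are the coordinate vectors.

The capacity $C(P,L)$ is the supremum of the rates at which some sequence of encoders, quantizers, and decoders has vanishing error probability as $n\to\infty$. The *quantization loss* is
$$\Delta(P,L)\triangleq C_{\rm G}(P)-C(P,L).$$

**Theorem 1 (Main Result).** *Define*
$$G(P,L)\triangleq\min\left\{\log\Bigl(1+\frac P{L^2}\Bigr),\ \frac{P^{5/3}}{L^{2/3}}\right\},\qquad \lambda\triangleq\max\Bigl\{1,\log\frac1P\Bigr\}.$$
*There are universal constants $c_1,c_2>0$ such that, for all $P>0$ and $L\ge1$,*
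$$c_1\,G(P,\lambda L)\le\Delta(P,L)\le c_2\,G(P,L).$$

*Proof:* See Section III for the lower bound and Section IV for the upper bound. ∎

For $P\ge1$ the theorem reads
$$c_1\log\Bigl(1+\frac P{L^2}\Bigr)\le\Delta(P,L)\le c_2\log\Bigl(1+\frac P{L^2}\Bigr).$$
At every fixed $P>0$, the loss is of exact order $1/L^2$.

For $L=1$ and $P\downarrow0$, which is the regime of [2], we obtain
$$C(P,1)=\frac P2-P^{5/3+o(1)}.$$
At a small spectral efficiency $R$, the least energy per bit therefore exceeds the $-1.59$ dB limit by $R^{2/3+o(1)}$ decibels. Without quantization the excess is proportional to $R$. In particular, the wideband slope, which is zero for memoryless one-bit quantizers [3], remains zero for every linear front end.

The lower bounds in this paper continue to hold if the thresholds are perturbed by noise independent of $(X,Z)$, since we may condition on that noise. They thus cover dithering. They also cover arbitrary receive filters and oversampling in continuous time. Indeed, if the transmitted waveforms lie in an $n$-dimensional space and the noise is white, then each sample equals some $\langle a_j,Y\rangle$ plus noise from outside that space.

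## III. Proof of Theorem 1

Fix $n$, a quantizer, and a codebook, and let
$$\Gamma\triangleq nC_{\rm G}(P)-I(X;B).$$
By Fano's inequality, it suffices to show that $\Gamma\ge c_1nG(P,\lambda L)$.

We first show that a small $\Gamma$ forces the gradient of a log-likelihood ratio to lie near the span of a few of the $a_j$ (Sections III-A and III-B). At moderate and high SNR this gradient has a large noise component, which cannot lie near such a span (Section III-C). At low SNR the gradient is essentially the codeword. We then show that the code would have to occupy too few dimensions to approach capacity (Section III-D).

We use the notation
$$\kappa=\frac P{1+P},\qquad \mu_x=\mathcal N(x,I),\qquad \nu=\mathcal N\bigl(0,(1+P)I\bigr),\qquad d_j(y)=\langle a_j,y\rangle-\Upsilon_j.$$
The gradient of $\log(d\nu/d\mu_x)$ is $g(y)=\kappa y-x$. At $(x,y)=(X,Y)$ it equals
$$g=\kappa Z-(1-\kappa)X.\tag{1}$$
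For $A\subseteq\{1,\dots,m\}$, let $V_A$ be the span of $\{a_j:j\in A\}$, and let $\Pi_A$ be the orthogonal projection onto $V_A$. Up to a null set, the event $B=b$ is the event that $Y$ lies in the open convex *cell*
$$\mathcal K_b=\{y: b_jd_j(y)>0\text{ for all }j\}.$$

A direct computation gives
$$\mathsf E\,D(\mu_X\|\nu)=nC_{\rm G}(P)-\frac{nP-\mathsf E\|X\|^2}{2(1+P)}.\tag{2}$$
Let $P_Y$ denote the law of $Y$. Since $I(X;B)\le I(X;Y)=\mathsf E D(\mu_X\|\nu)-D(P_Y\|\nu)$, we have
$$D(P_Y\|\nu)\le\Gamma,\qquad \mathsf E\|X\|^2\ge nP-2(1+P)\Gamma.\tag{3}$$
Moreover, $I(X;B)$ is at most the expected relative entropy between the laws of $B$ under $\mu_X$ and under $\nu$. The chain rule and (2) thus yield
$$\Gamma\ge\mathsf E\,D\bigl(\mu_X(\cdot|\mathcal K_B)\,\big\|\,\nu(\cdot|\mathcal K_B)\bigr).\tag{4}$$

### A. The Loss Within a Cell

Let $\psi(r)=-\log(1-16r^2)$ for $|r|<1/4$, and let $\psi(r)=\infty$ otherwise. On $|r|<1/4$,
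$$\psi(r)\ge16r^2,\qquad r\psi'(r)\ge2\psi(r),\qquad|\psi'(r)|\le|r|\psi''(r),\qquad\min\{|\psi'(r)|,1\}\le43|r|.\tag{5}$$
The first three inequalities follow from the power series of $\psi$. The last follows by treating $|r|\le1/8$ and $|r|>1/8$ separately.

Fix $0<s\le1$. For a codeword $x$ and a point $y$ in a cell, define
$$F(y)\triangleq\max_{u\in\mathbb R^n}\left\{\langle g(y),u\rangle-\frac{\|u\|^2}{2s^2}-\sum_{j=1}^m\psi\Bigl(\frac{\langle a_j,u\rangle}{d_j(y)}\Bigr)\right\}.$$

**Lemma 2.** *For every $x$ and every nonempty cell $\mathcal K$,*
$$D\bigl(\mu_x(\cdot|\mathcal K)\,\big\|\,\nu(\cdot|\mathcal K)\bigr)\ge\mathsf E[F(Y)\mid X=x,Y\in\mathcal K]-2\kappa^2s^4n.$$

The proof uses a change of variables, as in Talagrand's transportation inequality [10]. Measuring a step by the ratios $\langle a_j,u\rangle/d_j$ is familiar from interior-point methods and the Dikin walk [11].

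*Proof:* The objective is strictly concave and tends to $-\infty$ at infinity and at the boundary of its domain. Its maximizer $u=u(y)$ is therefore unique and satisfies
$$g=\frac u{s^2}+\sum_j\psi'(\rho_j)\frac{a_j}{d_j},\qquad\rho_j\triangleq\frac{\langle a_j,u\rangle}{d_j}.\tag{6}$$
By the Implicit Function Theorem, $u$ is smooth on $\mathcal K$. Taking the inner product of (6) with $u$ shows that $\|u\|\le s^2\|g\|$.

Differentiating (6) gives
$$M\,\nabla u=\kappa I+\sum_j\theta_j\psi''(\rho_j)\frac{a_ja_j^{\mathsf T}}{d_j^2},$$
where
$$M=\frac I{s^2}+\sum_j\psi''(\rho_j)\frac{a_ja_j^{\mathsf T}}{d_j^2},\qquad\theta_j=\rho_j+\frac{\psi'(\rho_j)}{\psi''(\rho_j)}.$$
Let $W$ be the matrix with columns $\sqrt{\psi''(\rho_j)}\,M^{-1/2}a_j/d_j$. Then $\nabla u$ is similar to the symmetric matrix
$$\kappa M^{-1}+W\operatorname{diag}(\theta)W^{\mathsf T}.$$
We have $WW^{\mathsf T}\preceq I$ and $0\preceq M^{-1}\preceq s^2I$. By (5), $|\theta_j|\le2|\rho_j|\le1/2$. Hence the eigenvalues of $\nabla u$ lie in $[-1/2,3/2]$, and the sum of their squares is at most $2\kappa^2s^4n+8\sum_j\rho_j^2$. Since $\log(1+v)\ge v-v^2$ for $v\ge-1/2$,
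$$\log\det(I+\nabla u)\ge\operatorname{div}u-8\sum_j\rho_j^2-2\kappa^2s^4n.\tag{7}$$

We next show that $y\mapsto y+u(y)$ is a diffeomorphism of $\mathcal K$. It is a local diffeomorphism by the eigenvalue bound. It maps $\mathcal K$ into itself and is proper, because
$$d_j(y+u)=(1+\rho_j)d_j(y),\qquad\|y+u\|\ge(1-\kappa)\|y\|-\|x\|.$$
It is therefore a covering map of the convex set $\mathcal K$, and hence a bijection.

In the rest of the proof, expectations are under $\mu_x(\cdot|\mathcal K)$. Integration by parts gives
$$\mathsf E[\operatorname{div}u]=\mathsf E\langle Y-x,u\rangle.\tag{8}$$
To see that there is no boundary term, multiply $u$ by $\prod_j\chi(|d_j|/\eta)$, where $\chi$ increases smoothly from $0$ to $1$ on $[1,2]$. Since $|\langle a_j,u\rangle|\le|d_j|/4$, the extra term in the divergence is bounded uniformly in $\eta$. It tends to zero pointwise as $\eta\downarrow0$. There is no contribution from infinity, because $u$ grows at most linearly.

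Let $\varphi_x$ and $\varphi$ be the densities of $\mu_x$ and $\nu$. By a change of variables,
$$\frac{\nu(\mathcal K)}{\mu_x(\mathcal K)}=\mathsf E\left[\frac{\varphi(Y+u)\det(I+\nabla u)}{\varphi_x(Y)}\right].$$
Consequently,
$$
\begin{aligned}
D\bigl(\mu_x(\cdot|\mathcal K)\big\|\nu(\cdot|\mathcal K)\bigr)
&=\mathsf E\log\frac{\varphi_x(Y)}{\varphi(Y)}+\log\frac{\nu(\mathcal K)}{\mu_x(\mathcal K)}\\
&\ge\mathsf E\left[-\frac{\langle Y,u\rangle+\|u\|^2/2}{1+P}+\log\det(I+\nabla u)\right]\\
&\ge\mathsf E\Bigl[\langle g,u\rangle-\frac{\|u\|^2}2-8\sum_j\rho_j^2\Bigr]-2\kappa^2s^4n,
\end{aligned}
$$
where the second step is Jensen's inequality and the third uses (7) and (8). By (5) and $s\le1$, the last bracket is at least $F(Y)$. ∎

### B. Selecting the Relevant Comparisons

Let
$$\Lambda\triangleq86\,(\Gamma+2\kappa^2s^4n).$$
By (4) and Lemma 2, $86\,\mathsf EF\le\Lambda$. We now turn this into a statement about spans. The tool is determinantal sampling, whose relation to orthogonal projections is well known [12].

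**Proposition 3.** *Jointly with $(X,Y)$, there exist random sets $S^\circ\subseteq S\subseteq\{1,\dots,m\}$ and a random weight $\omega\in(0,1]$ such that $\dim V_S=|S|$ and*
$$s^2\,\mathsf E\operatorname{dist}(g,V_S)^2\le\Lambda,\qquad\mathsf E|S\setminus S^\circ|\le\Lambda,\qquad\mathsf E\log\frac1\omega\le3\Lambda.\tag{9}$$
*Moreover, for every set $A$,*
$$\mathsf E[\omega\,\mathbf 1\{S=A\}\mid X,Y]\le f_A(Y),\qquad\Pr(S^\circ\supseteq A\mid X,Y)\le f_A(Y).\tag{10}$$
*Here $f_A$ is a bounded nonnegative function on $\mathbb R^n$ that is determined by $s$ and $(a_j,\Upsilon_j)_{j\in A}$. It depends on $y$ only through $\Pi_Ay$. For every Gaussian vector $\tilde Y$ of covariance $\sigma^2I$ and arbitrary mean,*
$$\mathsf Ef_A(\tilde Y)\le(4s/\sigma)^{|A|}.\tag{11}$$

*Proof:* Condition on $(X,Y)$. By (6) and (5),
$$2F\ge\frac{\|u\|^2}{s^2}+\sum_j\rho_j\psi'(\rho_j).$$
Let $t_j=1+\lfloor|\psi'(\rho_j)|\rfloor$. Both $t_j-1$ and $\psi'(\rho_j)^2/t_j^2$ are at most $\min\{\psi'(\rho_j)^2,|\psi'(\rho_j)|\}$. By (5), this minimum is at most $43\rho_j\psi'(\rho_j)$. Thus
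$$\sum_j(t_j-1)\le86F,\qquad\frac{\|u\|^2}{s^2}+\sum_j\frac{\psi'(\rho_j)^2}{t_j^2}\le86F.\tag{12}$$
Put $v_j=st_ja_j/d_j$ and $Q=I+\sum_jv_jv_j^{\mathsf T}$. Then (6) reads
$$sg=\frac us+\sum_j\frac{\psi'(\rho_j)}{t_j}v_j.$$
By the Cauchy–Schwarz Inequality and (12), $\langle sg,w\rangle^2\le86F\,w^{\mathsf T}Qw$ for every $w$. The choice $w=Q^{-1}g$ gives
$$s^2g^{\mathsf T}Q^{-1}g\le86F.\tag{13}$$

Let $\gamma_A$ be the Gram determinant of $(v_j)_{j\in A}$, with $\gamma_\emptyset=1$. By the Cauchy–Binet formula, $\sum_A\gamma_A=\det Q$. Draw $S=A$ with probability $\gamma_A/\det Q$, and set
$$S^\circ=\{j\in S:t_j=1\},\qquad\omega=\prod_{j\in S}t_j^{-3}.$$
Applying the same formula with $g$ as an additional vector gives
$$\sum_A\gamma_A\bigl(1+\operatorname{dist}(g,V_A)^2\bigr)=\det(Q+gg^{\mathsf T})=(1+g^{\mathsf T}Q^{-1}g)\det Q.$$
The conditional mean of $\operatorname{dist}(g,V_S)^2$ is therefore $g^{\mathsf T}Q^{-1}g$. Now (9) follows from (12), (13), and $\log t\le t-1$.

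If the vectors $(a_j)_{j\in A}$ are linearly dependent, we take $f_A=0$. Otherwise, for $j\in A$, let $A_j=\{i\in A:i<j\}$ and $h_j=\operatorname{dist}(a_j,V_{A_j})$. Adding $j$ to a set that contains $A_j$ multiplies its Gram determinant by at most $(st_jh_j/d_j)^2$. Hence, still conditionally on $(X,Y)$,
$$\Pr(S\supseteq A_j,\ j\in S)\le(st_jh_j/d_j)^2\,\Pr(S\supseteq A_j,\ j\notin S).$$
Using this successively for each $j\in A$, we obtain
$$\Pr(S\supseteq A\mid X,Y)\le\prod_{j\in A}\frac{(st_jh_j)^2}{(st_jh_j)^2+d_j(Y)^2}.$$
Both inequalities in (10) thus hold with
$$f_A(y)=\prod_{j\in A}\ \sum_{t=1}^\infty\frac1{t^3}\,\frac{(sth_j)^2}{(sth_j)^2+d_j(y)^2}.$$
On $V_A$, the map $y\mapsto(d_j(y))_{j\in A}$ has Jacobian $\prod_jh_j$. The integral of $f_A$ over $V_A$ is therefore $(\pi s\sum_tt^{-2})^{|A|}$. Since the density of $\Pi_A\tilde Y$ is at most $(2\pi\sigma^2)^{-|A|/2}$, this proves (11). ∎

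### C. Moderate and High SNR

In this subsection and the next, $\varepsilon$ is a sufficiently small universal constant, and the constants implied by $O(\cdot)$ are universal.

Let $P\ge1/8$ and $s=\varepsilon\min\{1,\sqrt{1+P}/L\}$. Suppose that $\Gamma\le\varepsilon s^2n$. Then $\Lambda\le258\,\varepsilon s^2n$. We derive a contradiction by showing that $V_S$ contains little of the noise.

Let $Y'=X+Z'$, where $Z'$ is a standard Gaussian vector independent of everything else. Define
$$\xi=\omega\,2^{|S|}\cdot2^{-|S|/2}\exp\Bigl(\tfrac12\|\Pi_S(Y-X)\|^2-\tfrac14\|\Pi_S(Y-Y')\|^2\Bigr).$$
For $S=A$, the factor after the dot is the density of $\mathcal N(\Pi_AY',2I)$ relative to $\mathcal N(\Pi_AX,I)$ on $V_A$, evaluated at $\Pi_AY$. By (10),
$$\mathsf E[\xi\mid X,Y']\le\Phi(Y'),\qquad\Phi(y)\triangleq\sum_A2^{|A|}\,\mathsf Ef_A(y+\sqrt2Z).$$
By (11),
$$\int\Phi\,d\nu\le\Bigl(1+\frac{8s}{\sqrt{1+P}}\Bigr)^m\le e^{8\varepsilon n}.$$
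Jensen's inequality, the variational formula for relative entropy, and (3) now give
$$\mathsf E\log\xi\le\mathsf E\log\Phi(Y')\le D(P_Y\|\nu)+8\varepsilon n\le9\varepsilon n.$$
On the other hand, $\mathsf E\|\Pi_S(Z-Z')\|^2=\mathsf E\|\Pi_SZ\|^2+\mathsf E|S|$. Since $\frac12\log2>\frac14$, it follows from (9) that
$$\mathsf E\log\xi\ge\tfrac14\mathsf E\|\Pi_SZ\|^2-3\Lambda.$$
Hence $\mathsf E\|\Pi_SZ\|^2=O(\varepsilon n)$.

By (1), $\mathsf E\langle g,Z\rangle=\kappa n$ and $\mathsf E\|g\|^2\le n$. The Cauchy–Schwarz Inequality and (9) yield
$$\kappa n=\mathsf E\langle g-\Pi_Sg,Z\rangle+\mathsf E\langle g,\Pi_SZ\rangle=O(\sqrt\varepsilon\,n).$$
This contradicts $\kappa\ge1/9$. We conclude that
$$\Gamma\ge\varepsilon^3n\min\{1,P/L^2\}.\tag{14}$$

For large $P/L^2$ we count cells. By [13], their number is at most
$$\sum_{i\le n}\binom mi\le L^n(1+1/L)^m\le(eL)^n.$$
Thus $\Gamma/n\ge\frac12\log(P/L^2)-1$. We use this bound when $P/L^2>e^6$ and (14) otherwise. For a suitable $c_1$, this gives $\Gamma\ge c_1n\log(1+P/L^2)\ge c_1nG(P,\lambda L)$.

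### D. Low SNR

At low SNR, (1) and (9) say that $X$ is close to $V_S$. This alone does not restrict the code, because $S$ depends on $X$. We remove most of this dependence by enlarging the set.

A random set $W\subseteq\{1,\dots,m\}$ is called *$q$-spread* if $\Pr(W\supseteq A)\le q^{|A|}$ for all $A$. The next lemma is a mutual-information form of the spread lemma of Alweiss, Lovett, Wu, and Zhang [14] and of Frankston, Kahn, Narayanan, and Park [15]. Its proof adapts the resampling argument of Mossel, Niles-Weed, Sun, and Zadik [16].

**Lemma 4.** *Let $0<q<1/6$, and let $S^\circ$ be $q$-spread given each value of $X$. For every integer $k\ge0$, there is a random set $U\supseteq S^\circ$ such that*
$$\mathsf E|U|\le7(k+1)qm,\qquad I(X;U)\le2^{-k}qm.$$

*Proof:* Let $p=6q$, and let $\beta$ be the law of a set that contains each index independently with probability $p$. Consider any $q$-spread set $W$ and an independent $T\sim\beta$. The density of $W\cup T$ relative to $\beta$ is
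$$r(E)=\sum_{A\subseteq E}\Pr(W=A)\,p^{-|A|}.$$
Using fresh randomness, draw $W'$ from the conditional law of $W$ given $W\cup T$. Then $W'$ has the same law as $W$. By Bayes' rule,
$$
\begin{aligned}
\mathsf E\bigl[r(W\cup T)e^{|W\cap W'|}\bigm|W=w\bigr]
&=\sum_A\Pr(W=A)(e/p)^{|A\cap w|}\\
&\le\sum_{E\subseteq w}(eq/p)^{|E|}\le e^{|w|/2}.
\end{aligned}
$$
Jensen's inequality gives
$$D(P_{W\cup T}\|\beta)+\mathsf E|W\cap W'|\le\tfrac12\mathsf E|W|.\tag{15}$$
Now $W'\setminus T\subseteq W\cap W'\subseteq W$, and $W$ is independent of $T$. Thus $W'\setminus T$ is $q$-spread given $T$, and its expected size is at most $\frac12\mathsf E|W'|$. Since $W'$ has the law of $W$, every $q$-spread set can be coupled with some $T\sim\beta$ in this way.

Apply this coupling $k$ times, starting from $S^\circ$. In each round, condition on $X$ and on the sets already drawn, and couple the part of $S^\circ$ that is still uncovered. This yields independent sets $T_1,\dots,T_k\sim\beta$ that are jointly independent of $X$. The remainder $W_k=S^\circ\setminus(T_1\cup\dots\cup T_k)$ is $q$-spread given $(X,T_1,\dots,T_k)$, and $\mathsf E|W_k|\le2^{-k}qm$.

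Draw one more independent $T\sim\beta$, and let $U=T_1\cup\dots\cup T_k\cup W_k\cup T$. The bound on $\mathsf E|U|$ is immediate. By (15),
$$I(X;U)\le I(X;W_k\cup T\mid T_1,\dots,T_k)\le\mathsf E\,D(P_{W_k\cup T|X,T_1,\dots,T_k}\|\beta)\le\mathsf E|W_k|.\qquad∎$$

The next lemma quantifies the cost of concentrating the signal energy in few dimensions.

**Lemma 5.** *Let $P\le1$ and $0<\delta\le1/8$. Let $J$ take finitely many values, and let $\Pi$ be an orthogonal projection determined by $J$. If $\mathsf E\operatorname{rank}\Pi\le\delta n$ and $\mathsf E\|\Pi X\|^2\ge Pn/4$, then*
$$\Gamma+I(X;J)\ge2^{-11}Pn\min\{1,P/\delta\}.$$

*Proof:* Let $Y'=X+Z'$, with $Z'$ standard Gaussian and independent of $(X,J)$. For $0<\theta\le1/2$, obtain $\nu_J$ from $\nu$ by dividing the variance on the range of $\Pi$ by $1-\theta$. Then
$$I(X;B)\le I(X;Y')\le I(X;J)+\mathsf E\,D(\mu_X\|\nu_J).$$
With $d=\mathsf E\operatorname{rank}\Pi$, this and (2) give
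$$
\begin{aligned}
\Gamma+I(X;J)&\ge\mathsf E\log\frac{d\nu_J}{d\nu}(Y')
=\frac d2\log(1-\theta)+\frac{\theta\,(\mathsf E\|\Pi X\|^2+d)}{2(1+P)}\\
&\ge\frac{\theta\,(\mathsf E\|\Pi X\|^2-Pd)}{2(1+P)}-\frac{\theta^2d}2
\ge\frac{\theta Pn}{32}-\frac{\theta^2\delta n}2.
\end{aligned}
$$
The choice $\theta=\frac1{32}\min\{1,P/\delta\}$ proves the lemma. ∎

We can now finish the converse. Let $P<1/8$ and
$$s=\varepsilon\min\left\{\frac1{\lambda L},\Bigl(\frac P{\lambda L}\Bigr)^{1/3}\right\}.$$
Suppose that $\Gamma\le\varepsilon Ps^2n$. Then $\Lambda\le258\,\varepsilon Ps^2n$. By (1), $X=PZ-(1+P)g$, so (9) gives
$$\mathsf E\operatorname{dist}(X,V_S)^2\le2P^2n+2(1+P)^2\Lambda/s^2\le\bigl(\tfrac14+O(\varepsilon)\bigr)Pn.$$
Together with (3), this shows that
$$\mathsf E\|\Pi_SX\|^2\ge Pn/2.\tag{16}$$

By (10) and (11), $S^\circ$ is $4s$-spread given each value of $X$. We apply Lemma 4 with $k=\lceil2\log_2(1/P)\rceil$, for which $k+1\le4\lambda$. This yields $U\supseteq S^\circ$ with
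$$\mathsf E|U|\le\delta_1n,\qquad I(X;U)\le4\varepsilon P^2n,$$
where $\delta_1=112\,s\lambda L\le112\,\varepsilon$. We distinguish two cases.

*Case 1: $\mathsf E\|\Pi_UX\|^2\ge Pn/4$.* We apply Lemma 5 with $J=U$. Since $\min\{1,P/\delta_1\}\ge P$, the term $I(X;U)$ is at most half of the resulting bound. Hence
$$\Gamma\ge2^{-12}Pn\min\{1,P/\delta_1\}\ge\frac{2^{-12}}{112\,\varepsilon^2}\,Ps^2n,$$
where the last step follows from the choice of $s$. This contradicts $\Gamma\le\varepsilon Ps^2n$.

*Case 2: $\mathsf E\|\Pi_UX\|^2<Pn/4$.* Let $S'=S\setminus S^\circ$ and $\Pi=\Pi_{U\cup S'}-\Pi_U$. By (16), $\mathsf E\|\Pi X\|^2\ge Pn/4$. By (9), $\mathsf E\operatorname{rank}\Pi\le\mathsf E|S'|\le Ps^2n$.

To bound the entropy of $S'$, we compare its law with the law proportional to $\alpha^{|A|}$, where $\alpha=Ps^2/L$. Since $L\le1/s$ and $P\ge s^3$,
$$H(S')\le\mathsf E|S'|\log\frac1\alpha+\alpha m\le Ps^2n\log\frac e{s^6}.$$
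Lemma 5 with $J=(U,S')$ and $\delta=Ps^2$ now gives, after division by $Pn$,
$$2^{-11}\le\varepsilon s^2+4\varepsilon P+s^2\log\frac e{s^6}.$$
Since $s\le\varepsilon$, this is false for small $\varepsilon$.

We conclude that $\Gamma>\varepsilon Ps^2n\ge\varepsilon^3nG(P,\lambda L)$. This proves the lower bound in Theorem 1.

## IV. Scalar Quantization

The upper bound follows from classical tools. There is a universal constant $c_0\ge1$ such that, for every $N\ge1$, a standard Gaussian variable can be quantized into $N$ intervals with mean squared error at most $c_0/N^2$ [17].

Use a Gaussian input $X_1$ of variance $P$, and quantize $Y_1$ with a scaled version of this quantizer. The variable $X_1-\kappa Y_1$ has variance $\kappa$ and is independent of $Y_1$. Hence $X_1$ can be estimated from the quantizer output with mean squared error at most $\kappa(1+c_0P/N^2)$. The Gaussian law maximizes differential entropy for a given variance, so the coding theorem for memoryless channels [18] shows that the rate
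$$C_{\rm G}(P)-\tfrac12\log\bigl(1+c_0P/N^2\bigr)\tag{17}$$
is achievable. The quantizer needs $N-1$ comparisons per output. Taking $N=\lfloor L\rfloor+1$ gives
$$\Delta(P,L)\le c_0\log(1+P/L^2).\tag{18}$$

At low SNR it is better to transmit during only a fraction $\delta$ of the block, with power $P/\delta$, and to spend all comparisons on those outputs. By (17) and $v-v^2/2\le\log(1+v)\le v$ for $v\geq0$, the loss is then at most
$$\frac{P^2}{4\delta}+\frac{c_0P}{2N^2},\tag{19}$$
and we may take $N=\lfloor L/\delta\rfloor+1$.

If $PL^2\le1$, the choice $\delta=(PL^2)^{1/3}$ in (19) gives $\Delta(P,L)\le c_0P^{5/3}/L^{2/3}$. If $PL^2>1$, the same bound follows from (18). Together with (18), this completes the proof of Theorem 1.

For $L=1$ the active symbols have variance $P^{2/3}$, which vanishes with $P$. The scheme thus recovers the 2 dB without the flash signaling that a memoryless one-bit quantizer requires.

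## V. Quantizers with Feedback

We next let a comparison depend on the outcomes of the earlier ones. We consider two cases.

- With *adaptive thresholds*, $\Upsilon_j$ is any function of $B_1,\dots,B_{j-1}$, and $a_j$ is fixed. This includes successive-approximation converters and sigma-delta modulators with linear loop filters. We denote the loss by $\Delta_{\rm th}(P,L)$.
- In a *fully adaptive* quantizer, $a_j$ may also depend on $B_1,\dots,B_{j-1}$. This is an arbitrary linear decision tree of depth at most $Ln$. We denote the loss by $\Delta_{\rm ad}(P,L)$.

**Theorem 6.** *There are universal constants $c_3,c_4>0$ such that, for all $P>0$ and $L\ge1$, and with $\kappa=P/(1+P)$,*
$$\kappa^2\,2^{-2L-c_4\sqrt{L\log(2L)}}\le\Delta_{\rm th}(P,L)\le c_4P\,2^{-2L}\tag{20}$$
*and*
$$c_3\,\kappa^2\,\frac{2^{-4L}}{L^2}\le\Delta_{\rm ad}(P,L)\le\Delta_{\rm th}(P,L).\tag{21}$$
*Moreover, $\Delta_{\rm th}(P,1)\le c_4P^2\log(1/P)$ for $P\le1/2$.*

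*Proof:* With binary search, $k$ comparisons distinguish $2^k$ intervals. The upper bound in (20) thus follows from (17) with $N=2^{\lfloor L\rfloor}$. The last claim follows from (19) with $1/\delta=\lceil\log_2(1/P)\rceil$ and $N=2^{1/\delta}$. The upper bound in (21) holds by definition.

For the lower bounds, note that each output word $b$ determines the comparisons that lead to it. Its cell is thus still a convex polyhedron. Sections III-A and III-B treat one cell at a time, so they apply unchanged. The only difference is that $f_A$ and $V_A$ may now depend on $b$.

For $0<w\le1$, let
$$\zeta_A=\frac{\operatorname{dist}(g,V_A)^2}{2\kappa^2w^2}.$$
Fix a codeword $x$, a word $b$, and a set $A$ whose vectors are linearly independent. Use the $f_A$ and $V_A$ that belong to $b$, and let $Y\sim\mu_x$. The component of $Y$ orthogonal to $V_A$ is independent of $f_A(Y)$ and has density at most $(2\pi)^{-(n-|A|)/2}$. Since $g=\kappa(Y-x/\kappa)$, we obtain from this and (11)
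$$\mathsf Ee^{-\zeta_A}\le w^{n-|A|},\qquad\mathsf E\bigl[f_A(Y)e^{-\zeta_A}\bigr]\le(4s)^{|A|}w^{n-|A|}.\tag{22}$$

To prove (21), take $w=2^{-L}e^{-2}$ and $s=w/(40L)$. Using (10) and summing (22) over all $b$ and $A$ gives
$$\mathsf E[\omega e^{-\zeta_S}]\le2^mw^n(1+4s/w)^m\le e^{-n}.$$
By Jensen's inequality and (9),
$$n\le\mathsf E\zeta_S+3\Lambda\le\frac{4\Lambda}{\kappa^2w^2s^2}.$$
Therefore $\Gamma\ge\kappa^2s^2n\,(w^2/344-2s^2)$. Since $2s^2\le w^2/800$, this proves (21).

For bounded $L$, the lower bound in (20) follows from (21). We may thus assume that $L$ exceeds a large universal constant. Let
$$r=\sqrt{L\log L},\qquad s=\frac{2^{-L}e^{-2-r}}{4L},\qquad\log\frac1w=\frac{4L(2+\log L)}r.$$
We claim that $\Lambda\ge2\kappa^2w^2s^2n$. This is clear if $3\Lambda>n$, so assume that $3\Lambda\le n$. Summing (10) and (11) over $b$ and $A$ gives
$$\mathsf E\bigl[\omega\,(4sL)^{-|S|}\bigr]\le2^m(1+1/L)^m\le2^{Ln}e^n.$$
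By Jensen's inequality and (9), $(L\log2+2+r)\,\mathsf E|S|\le(L\log2+2)n$. Since $r\le L$, this implies
$$n-\mathsf E|S|\ge\frac{rn}{4L}.$$
Because only the thresholds adapt, $V_A$ does not depend on $b$. We may therefore sum the first bound in (22) over $A$ alone:
$$\mathsf E\bigl[e^{-\zeta_S}w^{|S|-n}L^{-|S|}\bigr]\le(1+1/L)^m\le e^n.$$
Jensen's inequality and $|S|\le n$ now give
$$\mathsf E\zeta_S\ge(n-\mathsf E|S|)\log\frac1w-n\log L-n\ge n.$$
By (9), this proves the claim.

It follows that $\Gamma\ge\kappa^2s^2n\,(w^2/43-2s^2)$. Since $\log(1/w)=O(r)=o(L)$, the term $2s^2$ is negligible for large $L$. Hence $\Gamma\ge\kappa^2\,2^{-2L-O(r)}n$, which proves (20). ∎

In particular, at fixed SNR, a linear decision tree that decodes reliably at a rate within $\epsilon$ of capacity needs depth of order $n\log(1/\epsilon)$ as $\epsilon\downarrow0$, whatever the code. This depth also suffices.

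## VI. Summary and Conclusion

We have determined how the capacity of the Gaussian channel depends on the number of comparisons that the receiver makes, when its linear analog processing is unrestricted. The orders of the loss are as follows.

| Quantizer | Fixed $P$, $L\to\infty$ | $L=1$, $P\downarrow0$ |
|---|---|---|
| No feedback | $\Theta(L^{-2})$ | $P^{5/3+o(1)}$ |
| Adaptive thresholds | $2^{-2L+o(L)}$ | $P^{2+o(1)}$ |
| Fully adaptive | $2^{-\Theta(L)}$ | $P^{2+o(1)}$ |

Every entry is attained by a scalar quantizer. Without feedback, and for $P\ge1$, no combination of filtering, oversampling, dithering, and code design reduces the loss of a good scalar quantizer by more than a universal factor. Feedback, in contrast, changes the order of the loss in both regimes.

Some gaps remain. We have not determined the best constants. At low SNR and $L=1$, our bounds differ by a factor of order $\log^{2/3}(1/P)$ without feedback and $\log(1/P)$ with feedback. In particular, we do not know whether feedback can restore a positive wideband slope. For fully adaptive quantizers, we have shown only that the coefficient of $L$ in the exponent lies between two and four.
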